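\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\crit}{\operatorname{cr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pj}{\mathcal P_j}

\title{The complexity of critical point inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$ generates an algebra under application and composition. Critical points of members of this algebra can be compared by computing in its finite quotients, the Laver tables. The cost is governed by the number $F(n)$ of critical points below the $n$th term of the critical sequence of $j$. Dougherty proved that $F$ outgrows all primitive recursive functions, and asked whether some other method of comparison is primitive recursive.

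We prove that the answer is negative as soon as one of the two expressions may contain a single variable. Every algorithm then needs $F(\lfloor\ell^{\varepsilon}\rfloor)$ steps on inputs of length at most $\ell$, whereas a search through the tables needs at most $F(\ell+2)$. We also prove, without large cardinals, that it is undecidable whether a given finite partial multiplication table occurs in some Laver table. Dougherty's question for expressions with no variable remains open.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $\lambda$ is a limit ordinal and $j\colon V_\lambda\to V_\lambda$ is a nontrivial elementary embedding; this is the large cardinal axiom I3. Elementary embeddings $a,b$ of $V_\lambda$ into itself have a composition $a\circ b$ and a product $ab=\bigcup_{\alpha<\lambda}a(b\restriction V_\alpha)$, called application. Let $\Pj$ be the closure of $\{j\}$ under these operations. Laver \cite{L1} proved that $\Pj$ is free for a short list of algebraic laws. Whether two expressions in $j$ denote the same embedding can be decided by a primitive recursive algorithm (see Dehornoy \cite{De} and \cite[\S2]{DJ}).

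The order of the critical points is much less well understood. Write $\crit(a)$ for the least ordinal moved by $a$, and put $\kappa_0=\crit(j)$ and $\kappa_{n+1}=j(\kappa_n)$. By results of Laver and Steel \cite{L2}, the critical points of members of $\Pj$ form a sequence $\gamma_0<\gamma_1<\cdots$ of order type $\omega$. Define $F$ by $\kappa_n=\gamma_{F(n)}$. Identifying embeddings that agree below $\gamma_n$ gives an algebra $A_n$ with $2^n$ elements, the $n$th \emph{Laver table}. It has an elementary definition: it is the set $\{0,\dots,2^n-1\}$ with the unique product satisfying $a(bc)=(ab)(ac)$ and $a1=a+1\bmod 2^n$.

One can therefore compare two critical points by evaluating the two expressions in $A_1,A_2,\dots$ until one becomes nonzero. This method is extremely slow. Dougherty \cite{D1} showed that $F$ dominates every primitive recursive function, and Qi \cite{Q} showed that it dominates every provably recursive function of Peano arithmetic. These results limit only this one method, and Dougherty asked whether there is a primitive recursive one \cite[\S5]{D1}.

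We consider his problem with one variable allowed.

\medskip\noindent\textbf{The comparison problem.} Given an expression $s$ built from $j$ and a variable $x$, and an expression $t$ built from $j$ alone, decide whether $\crit(s)\ge\crit(t)$ for all $x\in\Pj$.
\medskip

The tables still decide this, since only the value of $x$ in one finite table matters. Our main result is that nothing substantially better can be done.

\begin{theorem}\label{main}
Assume I3. For large $\ell$, instances of the comparison problem of length at most $\ell$ can be decided in $F(\ell+2)$ steps. There is an $\varepsilon>0$ such that every algorithm for the problem, for all sufficiently large $\ell$, takes at least $F(\lfloor\ell^\varepsilon\rfloor)$ steps on some instance of length at most $\ell$.
\end{theorem}

By the theorems of Dougherty and Qi, the problem is not primitive recursive, and no algorithm that solves it can be proved total in Peano arithmetic. Any stronger lower bound for $F$ carries over in the same way. The variable is essential to our proof, so we do not settle Dougherty's question as he posed it.

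The same construction yields a result about the tables that needs no large cardinal. A \emph{partial table} is a finite set with a partial binary operation. It \emph{occurs} in $A_n$ if some injection into $A_n$ preserves all its defined products.

\begin{theorem}\label{undec}
No algorithm decides whether a given partial table occurs in some Laver table. Equivalently, the universal theory of the Laver tables is undecidable.
\end{theorem}

I know of no earlier lower bound for either problem. The general plan, separating accepting from rejecting machines by finite systems of equations, goes back to Gurevich's work on finite semigroups \cite{G}. The difficulty here is that we cannot build a finite algebra to suit the machine. The computation has to be found inside the given tables, and below a prescribed critical point.

Section~2 collects facts about the tables. Section~3 shows that they contain a copy of every finite commutative diagram of order-preserving injections, using a column of embeddings found by Dougherty and Dr\'apal. Section~4 uses such diagrams to simulate a machine and proves Theorem~\ref{undec}. Section~5 compresses the simulation into one inequality in one variable and proves Theorem~\ref{main}. Only section~5 assumes I3.

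\section{The finite algebras}

Products are associated to the left and bind more tightly than $\circ$. We write $a^n$ for the composition of $n$ copies of $a$.

Each $A_n$ has a composition, $a\circ b=a(b+1)-1$, and reduction modulo $2^n$ is a homomorphism from $A_{n+1}$ to $A_n$. So the $2$-adic integers carry both operations. In sections 2--4, an \emph{element} is a $2$-adic integer. We write $\id$ for $0$, $j$ for $1$, and $j_{(m)}$ for the natural number $m$. Thus $aj=a+1$, and $j_{(m)}=jj\cdots j$ for $m>0$.

The \emph{points} $\gamma_0<\gamma_1<\cdots$ are formal symbols, and $\gamma^+$ is the point after $\gamma$. Let $\crit(a)=\gamma_k$ if $2^k$ is the largest power of $2$ dividing $a$, and let $\crit(\id)=\infty$. Put $a(\gamma_k)=\crit(aj_{(2^k)})$ and $a(\infty)=\infty$. For $\gamma=\gamma_n$, let $[a]_\gamma$ be the residue of $a$ in $\{0,\dots,2^n-1\}$, and let $a\equiv_\gamma b$ mean $[a]_\gamma=[b]_\gamma$. The notation $a\colon\alpha\mapsto\beta\mapsto\gamma$ means that $\crit(a)=\alpha$, $a(\alpha)=\beta$ and $a(\beta)=\gamma$.

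The following facts are standard and need no large cardinal; see \cite[\S2]{D2} and \cite{DJ}.
\begin{enumerate}
\item Composition is associative, with unit $\id$, and
\[a(bc)=ab(ac),\quad (a\circ b)c=a(bc),\quad a(b\circ c)=ab\circ ac,\quad a\circ b=ab\circ a.\]
\item Each $a$ is strictly increasing on points until it takes the value $\infty$, and it fixes exactly the points below $\crit(a)$. Also $\crit(ab)=a(\crit(b))$, $\crit(a\circ b)=\min(\crit(a),\crit(b))$, and $(a\circ b)(\gamma)=a(b(\gamma))=ab(a(\gamma))$.
\item The relation $\equiv_\gamma$ is a congruence. If $b\equiv_\gamma b'$, then $ab\equiv_{a(\gamma)}ab'$ and $a\circ b\equiv_{a(\gamma)}a\circ b'$, where $\equiv_\infty$ is equality. If $a\equiv_\gamma a'$ and $a(\beta)<\gamma$, then $a'(\beta)=a(\beta)$.
\item If $\beta$ is least such that $a(\beta)\ge\gamma$, then the map $[b]_\beta\mapsto[ab]_\gamma$ is well defined and strictly increasing. We call it the \emph{row} of $a$ at $\gamma$. Its nonzero entries exceed $[a]_\gamma$.
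\end{enumerate}
Under I3, the natural homomorphism from $\Pj$ to the $2$-adic integers preserves critical points and the action on them \cite{L2}. The value $\infty$ then does not arise for members of $\Pj$.

Write $a\approx_\beta a'$, and say that $a$ and $a'$ \emph{agree through} $\beta$, if $a(\beta)<\infty$ and $a\equiv_{a(\beta)^+}a'$. This relation is symmetric and transitive. It implies $a(\alpha)=a'(\alpha)$ and $a\approx_\alpha a'$ for all $\alpha\le\beta$. If $\beta<\crit(a)$, then $a\approx_\beta\id$.

\begin{lemma}\label{agree}
If $a\approx_\beta a'$ and $b\approx_{a(\beta)}b'$, then $b\circ a\approx_\beta b'\circ a'$ and $ba\approx_{b(\beta)}b'a'$.
\end{lemma}

\begin{proof}
Let $\theta=a(\beta)$. Both conclusions are congruences at $b(\theta)^+$. At that point we may replace $a$ by $a'$, by (3), because $b(\theta^+)\ge b(\theta)^+$. We may then replace $b$ by $b'$.
\end{proof}

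The next fact is well known, but its proof is short.

\begin{lemma}\label{null}
For $r<l$, we have $a\colon\gamma_r\mapsto\gamma_l$ if and only if $[a]_{\gamma_{l+1}}=2^l-2^r$.
\end{lemma}

\begin{proof}
Suppose $[a]_{\gamma_{l+1}}=2^l-2^r$. We show that $[aj_{(i)}]_{\gamma_{l+1}}=2^l-2^r+i$ for $1\le i\le2^r$; the last case gives $a(\gamma_r)=\gamma_l$. The case $i=1$ is clear. Suppose the claim holds for some $i<2^r$, and let $c=aj_{(i)}$. By (4), the row of $c$ at $\gamma_l$ has fewer than $2^r$ entries. Hence $c(\gamma_{r-1})\ge\gamma_l$, and so $c(\gamma_r)\ge\gamma_{l+1}$. Since $aj\equiv_{\gamma_r}j$, we get $aj_{(i+1)}=c(aj)\equiv_{\gamma_{l+1}}cj$, as required.

Conversely, suppose $a\colon\gamma_r\mapsto\gamma_l$. By the first part and (3), the first binary digit $0$ of $a$ after position $r$ can come neither before nor after position $l$.
\end{proof}

Put $w_l=j_{(2^l-1)}$. Then $w_l(\gamma_0)=\gamma_l$ and $w_l(\gamma_1)=j_{(2^l)}(\gamma_l)=\gamma_{l+1}$. In particular $j\colon\gamma_0\mapsto\gamma_1\mapsto\gamma_2$.

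The following lemma lets an equation force a new point to exist.

\begin{lemma}\label{range}
If $a(\eta)=ab(\zeta)<\infty$, then $\eta=b(\xi)$ for some point $\xi$.
\end{lemma}

\begin{proof}
Let $\eta=\gamma_k$, and take residues at $\eta^+$. Then $\eta$ is a value of $b$ exactly when $2^k$ is in the row of $b$. That row continues from $0$ to $[b]+1$, and the entry following $[bc]$ is $[b\circ c]+1$, both modulo $2^{k+1}$. So by (4), $\eta$ fails to be a value of $b$ exactly when
\[[b]\ge2^k,\qquad\text{or}\qquad 0<[bc]<2^k\le[b\circ c]\ \text{ for some }c.\]
Let $a(\eta)=\gamma_n$. The row of $a$ at $\gamma_{n+1}$ is strictly increasing on residues at $\eta^+$ and takes $2^k$ to $2^n$. It carries the displayed condition to the same condition for $ab$, $ac$ and $2^n$. Thus if $\eta$ is not a value of $b$, then $a(\eta)$ is not a value of $ab$.
\end{proof}

\section{The main construction}

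Identify a natural number $k$ with $\{0,\dots,k-1\}$. Under I3, order-preserving injections between such sets are easily imitated by embeddings acting on $\kappa_0,\kappa_1,\dots$. That uses one $\kappa_n$ for each member of the set, and so gives only short computations below $\kappa_n$. We will instead give each size $k$ its own set of points.

We need the following theorem. It was announced in \cite[\S6]{D1} and proved for the finite algebras, without large cardinals, by Dougherty \cite{D2}; see also the independent work of Dr\'apal \cite{Dr1,Dr2}. For every $i$, if $N=2^{2^i}$, $\nu_i=\gamma_N$ and $b_i=j_{(2^N-2)}$, then
\[b_i\colon\gamma_1\mapsto\nu_i\mapsto\nu_{i+1}.\]

Fix $K\ge2$. Let $c_0=\id$ and $c_{k+1}=c_k\circ b_{K-1-k}$, and define
\[u_k=c_kj,\qquad \delta_k=c_k(\gamma_1)\quad(k\le K),\qquad p_k=c_kb_{K-1-k}\quad(k<K).\]
By induction $c_k(\nu_{K-k})=\nu_K$, so $\delta_k<\nu_K$. For $k<K$ we have
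\[\crit(p_k)=\delta_k,\qquad p_ku_k=u_{k+1},\qquad u_k\colon\gamma_0\mapsto\delta_k\mapsto c_k(\gamma_2),\qquad c_k(\gamma_2)\le\delta_{k+1}.\]
Let $\beta_0=\gamma_0$ and $\beta_{k+1}=u_k(\beta_k)$. Then $\beta_k<\delta_k$ for $k\le K$, again by induction. Since $p_k\circ u_k=u_{k+1}\circ p_k$ and $p_k\approx_{\beta_k}\id$, we obtain
\begin{equation}\tag{$*$}
p_k\circ u_k\approx_{\beta_k}u_{k+1}\qquad(k+1<K).
\end{equation}
Now define $d^k_i$ for $0\le i\le k<K$ by
\[d^k_0=u_k,\qquad d^{k+1}_{i+1}=u_{k+1}d^k_i\circ p_k.\]

\begin{proposition}\label{diagram}
There are points $\beta_k\ge\xi^k_0>\xi^k_1>\dots>\xi^k_{k-1}$ for $k\le K$, and an element $E_f$ for each order-preserving injection $f\colon k\to l$ with $k<l\le K$, such that
\[E_f(\beta_k)=\beta_l,\qquad E_f(\xi^k_n)=\xi^l_{f(n)},\qquad E_g\circ E_f\approx_{\beta_k}E_{g\circ f}.\]
Each $E_f$ is given by an expression in $j$. If $f\colon k\to k+1$ omits the value $k-i$, then $E_f=d^k_i$.
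\end{proposition}

\begin{proof}
We use Lemma~\ref{agree} throughout. Suppose $d^k_l(\beta_k)=\beta_{k+1}$. By $(*)$,
\begin{equation}\tag{a}
d^{k+1}_{l+1}\circ d^k_0=u_{k+1}d^k_l\circ p_k\circ u_k\approx_{\beta_k}u_{k+1}d^k_l\circ u_{k+1}=d^{k+1}_0\circ d^k_l.
\end{equation}
Evaluating at $\beta_k$ gives $d^{k+1}_{l+1}(\beta_{k+1})=\beta_{k+2}$. So, by induction, every $d^k_l$ takes $\beta_k$ to $\beta_{k+1}$, and (a) always holds.

Next, the laws in (1) give
\begin{align*}
d^{k+2}_{l+1}\circ d^{k+1}_{i+1}
&=u_{k+2}d^{k+1}_l\circ p_{k+1}\circ u_{k+1}d^k_i\circ p_k\\
&=u_{k+2}d^{k+1}_l\circ(p_{k+1}\circ u_{k+1})d^k_i\circ p_{k+1}\circ p_k.
\end{align*}
Two uses of $(*)$ show that $p_{k+1}\circ p_k$ takes $\beta_{k+1}=u_k(\beta_k)$ to $u_{k+2}(\beta_k)$. Also by $(*)$, the elements $(p_{k+1}\circ u_{k+1})d^k_i$ and $u_{k+2}d^k_i$ agree through $u_{k+2}(\beta_k)$. Hence
\begin{equation}\tag{b}
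d^{k+2}_{l+1}\circ d^{k+1}_{i+1}\approx_{\beta_{k+1}}u_{k+2}(d^{k+1}_l\circ d^k_i)\circ p_{k+1}\circ p_k.
\end{equation}
It follows by induction on $k$ that
\[d^{k+1}_{l+1}\circ d^k_i\approx_{\beta_k}d^{k+1}_i\circ d^k_l\qquad(i\le l\le k).\]
Indeed, the case $i=0$ is (a). For $i>0$, apply (b) to both sides and use the induction hypothesis inside the parentheses.

These are the defining relations of the category of finite linear orders and order-preserving injections, with positions counted from the top \cite[VII.5]{ML}. So choose for each $f$ a factorization into injections that omit one value, and let $E_f$ be the corresponding composition of elements $d^k_i$. Any two factorizations give results that agree through $\beta_k$. This proves the first and third assertions.

Finally, let $\xi^1_0=\gamma_0$. For $k>1$ let $\xi^k_n=E_f(\gamma_0)$, where $f\colon1\to k$ has $f(0)=n$. The second assertion follows from the third. We have
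\[\xi^2_0=u_1(\gamma_0)=\delta_1,\qquad \xi^2_1=u_1u_0(p_0(\gamma_0))=\gamma_0,\]
so $\xi^2_0>\xi^2_1$. For $k>2$, every pair $\xi^k_n,\xi^k_{n'}$ with $n<n'$ is the image of this pair under some $E_f$, so the points decrease as stated.
\end{proof}

All points used here lie below $\nu_K$, whose index is only doubly exponential in $K$.

\section{Simulating a machine}

By a \emph{machine} we mean a finite program with one register, which holds a positive integer. It starts in a state $q_0$ with the value $1$. It has two halting states, one accepting and one rejecting; call the latter $q_-$. Every other state $q$ has one instruction, with $r\in\{2,3\}$, of one of two kinds:
\begin{itemize}
\item multiply by $r$ and go to $q'$;
\item if $r$ divides the value, divide by $r$ and go to $q'$, and otherwise go to $q''$.
\end{itemize}
We say that the machine \emph{rejects} if it reaches $q_-$ with the value $1$.

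These are Minsky's two-counter machines, with the counters stored as exponents of $2$ and $3$ \cite[Ch.~14]{Mi}. From a Turing machine $T$ and a word $w$ one can construct a machine that accepts if $T$ accepts $w$ and rejects if $T$ rejects $w$. For fixed $T$ this takes time polynomial in $|w|$, and the register stays below a fixed number of iterated exponentials of $|w|$ plus the running time of $T$.

We attach to each machine $M$ a finite system $\Sigma_M$. It has variables
\[z,\ e_0,\ e_1,\ e_0',\ e_1',\ u,\ p,\qquad m_r,\ m_{r,i}\quad(1\le r\le3,\ 0\le i\le r),\]
and variables $f_X,g_X$ for each state $X$ and for one further symbol $X=R$. Put $\xi=\crit(z)$, and write $\approx$ for $\approx_\xi$. One should think of $\xi$ as the number $0$, of $e_i$ and $e_i'$ as $n\mapsto n+i$, and of $m_{r,i}$ as $n\mapsto rn+i$. The first conditions are, for $r=1,2,3$ and $i<r$,
\begin{gather}
e_1(\xi)<e_0(\xi),\qquad m_{r,0}(\xi)=m_{1,0}(\xi),\tag{S1}\\
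m_r\circ e_0\approx m_{r,0},\qquad m_r\circ e_1\approx m_{r,r},\qquad e_1'\circ m_{r,i}\approx e_0'\circ m_{r,i+1}.\tag{S2}
\end{gather}

A \emph{test} is a pair $(f,g)$ of expressions. It \emph{holds} at a point $\zeta$ if $f(\zeta)=g(\zeta)$. We use the tests
\[X[rn+i]=(f_X\circ m_{r,i},\ g_X\circ m_{r,i}),\qquad \mathrm{Next}=(u\circ e_1,\ ue_0\circ p\circ e_1),\]
where the letter $n$ is just part of the name. The notation $(f,g)\Rightarrow(f',g')$ stands for the three conditions
\[h_1\circ g\approx h_2\circ g,\qquad h_1\circ f\approx h_3\circ f',\qquad h_2\circ f\approx h_3\circ g',\]
with new variables $h_1,h_2,h_3$ each time. If these conditions are satisfied and $(f,g)$ holds at $\zeta\le\xi$, then so does $(f',g')$, because
\[h_3(f'(\zeta))=h_1(f(\zeta))=h_1(g(\zeta))=h_2(g(\zeta))=h_2(f(\zeta))=h_3(g'(\zeta))<\infty.\]

For a multiplying instruction, $\Sigma_M$ contains $q[n]\Rightarrow q'[rn]$. For a dividing instruction, it contains $q[rn]\Rightarrow q'[n]$ and $q[rn+i]\Rightarrow q''[rn+i]$ for $0<i<r$. For all states $q$ and all $i<3$, it contains
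\begin{equation}\tag{S3}
q[3n+i]\Rightarrow R[3n+i],\qquad R[3n+i+1]\Rightarrow R[3n+i],\qquad R[n]\Rightarrow\mathrm{Next}.
\end{equation}
These will force every number needed by the computation to be represented. The last conditions are
\begin{equation}\tag{S4}
f_{q_0}(m_{1,1}(\xi))=g_{q_0}(m_{1,1}(\xi)),\qquad g_{q_-}(m_{1,1}(\xi))<f_{q_-}(m_{1,1}(\xi)).
\end{equation}
Equalities between points are understood to exclude the value $\infty$.

A \emph{weak solution} is defined like a solution, except that $s\approx t$ is taken to mean only that $s(\zeta)=t(\zeta)<\infty$ for all $\zeta\le\xi$. The observation about $\Rightarrow$ applies to weak solutions too.

\begin{proposition}\label{machine}
If $M$ rejects, then $\Sigma_M$ has no weak solution. If $M$ accepts with its register always below $N$, then $\Sigma_M$ has a solution by expressions in $j$ in which the values at $\xi$ of all sides of all conditions are below $\nu_K$, where $K=2(3N+4)^2$.
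\end{proposition}

\begin{proof}
Suppose that we have a weak solution. Let $\xi_0=\xi$, and define $\xi_{n+1}$ by $e_0(\xi_{n+1})=e_1(\xi_n)$ for as long as such a point exists. By (S1) and induction, $\xi_n\le\xi$. Let $L$ be the last index for which $\xi_n$ is defined, or $\infty$ if there is no last one. In the same way let $\eta_0=m_{1,0}(\xi)$, and define $\eta_{y+1}$ by $e_0'(\eta_{y+1})=e_1'(\eta_y)<\infty$ for as long as possible.

We claim that $\eta_{rn+i}$ is defined and equals $m_{r,i}(\xi_n)$ whenever $\xi_n$ is defined and $i\le r$. For $n=i=0$ this is (S1). The last condition in (S2) takes us from $i$ to $i+1$. The other two take us from $n$ to $n+1$, since
\[m_{r,r}(\xi_n)=m_r(e_1(\xi_n))=m_r(e_0(\xi_{n+1}))=m_{r,0}(\xi_{n+1}).\]
Say that $X$ is \emph{true of} $y$ if $f_X(\eta_y)=g_X(\eta_y)$. Then $X[rn+i]$ holds at $\xi_n$ exactly when $X$ is true of $rn+i$.

Suppose $L$ is finite. If Next held at $\xi_L$, then Lemma~\ref{range} would make $e_1(\xi_L)$ a value of $e_0$, and $\xi_{L+1}$ would exist. So by (S3), $R$ is not true of $L$, and hence is not true of any $y$ with $L\le y\le3L+2$. By (S3) again, no state is true of any such $y$.

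Now, for finite or infinite $L$, we show that each configuration $(q,y)$ in the run of $M$ has $y<L$ and $q$ true of $y$. By (S4), $q_0$ is true of $1$, so $1<L$ by the previous paragraph. If the claim holds for $(q,y)$ and the next configuration is $(\bar q,\bar y)$, then $\bar y\le3y$, and the conditions for the instruction at $q$ make $\bar q$ true of $\bar y$. The previous paragraph then gives $\bar y<L$. If $M$ rejected, $q_-$ would thus be true of $1$, contrary to (S4).

For the second statement, suppose $M$ accepts with its register below $N$. We first solve the system by order-preserving injections. Identify each state with the set of values that the register has in that state during the run, and let $R=\{0,\dots,N-1\}$. Define
\begin{align*}
e_i&\colon N+1\to N+2, & e_i(n)&=n+i,\\
e_i'&\colon 3N+4\to3N+5, & e_i'(y)&=y+i,\\
m_r&\colon N+2\to3N+4, & m_r(n)&=rn,\\
m_{r,i}&\colon N+1\to3N+4, & m_{r,i}(n)&=rn+i.
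\end{align*}
Define $f_X,g_X\colon3N+4\to6N+8$ by $f_X(y)=2y$, with $g_X(y)=2y$ if $y\in X$ and $g_X(y)=2y+1$ otherwise. In Next, interpret $u$ as the inclusion $N+2\to N+3$, and $ue_0\circ p$ as the injection $N+2\to N+3$ that omits $N+1$. Then Next holds at $n$ exactly when $n<N$.

Every test $(f,g)$ now satisfies $f(n)\le g(n)<f(n+1)$ wherever these are defined. In each implication $(f,g)\Rightarrow(f',g')$ of the system, the second test holds at every $n\le N$ at which the first does. To define $h_1,h_2,h_3$, begin with $h_1(g(n))=h_2(g(n))=3n+2$. If the first test holds at $n$, put $h_3(f'(n))=3n+2$. If it does not, put
\[h_1(f(n))=h_3(f'(n))=3n,\qquad
h_2(f(n))=h_3(g'(n))=\begin{cases}3n&\text{if }f'(n)=g'(n),\\3n+1&\text{otherwise.}\end{cases}\]
These partial maps are strictly increasing and satisfy the three required equations. After each value $y$ is replaced by $(6N+8)(y+1)$, they extend to order-preserving injections into $K$.

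Now apply Proposition~\ref{diagram}. Let $z$ be any $j_{(m)}$ with critical point $\xi^{N+1}_0$, and let $u=u_{N+2}$ and $p=p_{N+1}$. Give every other variable the value $E_f$, where $f$ is the injection just assigned to it. Then $e_0=d^{N+1}_0$, $u=d^{N+2}_0$ and $ue_0\circ p=d^{N+2}_1$, in accordance with our interpretation of Next. All the conditions follow from Proposition~\ref{diagram}; for the two strict inequalities, recall that $\xi^k_n$ decreases with $n$. All values are at most $\beta_K<\nu_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
We rewrite $\Sigma_M$ as a system of equations and inequations involving only the product. A point $s(\xi)$ equals $\crit(sz)$, and $sz$ can be written without $\circ$.

To remove $\circ$ from the conditions $s\approx t$, add a variable $v$ and the conditions $\crit(z)<\crit(vx)$ for all the old variables $x$. For a side $s=s_1\circ\dots\circ s_k$, put
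\[\hat s=(vs)v=vs_1(vs_2(\cdots(vs_kv)\cdots)),\]
and replace $s\approx t$ by $\hat s\approx\hat t$. The added conditions give $vs\approx\id$, and $\hat s\circ vs=v\circ s$. Hence $\hat s(\zeta)=v(s(\zeta))$ for $\zeta\le\xi$, and $\hat s\approx v\circ s$ if $v(s(\xi))<\infty$. A solution of the new system is therefore a weak solution of $\Sigma_M$. Conversely, a solution of $\Sigma_M$ extends to the new system by taking $v=b_ij$ with $i$ large, since $b_ij\colon\gamma_0\mapsto\nu_i\mapsto b_i(\gamma_2)<\infty$.

If $\crit(b)<\infty$, then $\crit(a)\le\crit(b)$ is equivalent to $\crit(b)<\crit(ab)$. So each equality of critical points can be replaced by two strict inequalities. Finally, using a new variable $y$ each time, replace
\begin{align*}
\crit(a)<\crit(b)\quad&\text{by}\quad ya\ne0,\ \ yb=0,\\
a\approx b\quad&\text{by}\quad y(az)\ne0,\ \ ya=yb.
\end{align*}
Here $c=0$ can be written $cc=c$, by (4). If the right side holds in some $A_n$, then the left side holds, by (2) and (4). Conversely, if the left side holds, then the right side is solvable in $A_n$ for all large $n$. Indeed, for $r<n$, the element $y=j_{(2^n-2^{r+1})}$ fixes $\gamma_r$ and takes $\gamma_{r+1}$ to $\gamma_n$.

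The resulting system is solvable in some Laver table if $M$ accepts, and in none if $M$ rejects. No algorithm separates the accepting machines from the rejecting ones, so the universal theory of the tables is undecidable.

The passage to partial tables is standard (compare Evans \cite{E}). List the quotients of the set of subterms of a system that respect its equations and inequations and carry a well-defined partial product. The system is solvable in $A_n$ exactly when one of these finitely many partial tables occurs in $A_n$.
\end{proof}

\section{One inequality in one variable}

From now on we assume I3, and variables range over $\Pj$. We must express $\approx$ by critical points, merge the variables, and merge the conditions. At each stage the critical points must remain below a known $\kappa_n$.

The first lemma detects disagreement by looking at one point. It was suggested by Solovay's argument recovering the range of an embedding from its supremum \cite{S}.

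\begin{lemma}\label{coding}
Let $\xi=\crit(z)$. If $a(\xi)=b(\xi)$ and $za(\xi)=zb(\xi)$, then $a(\zeta)=b(\zeta)$ for all points $\zeta\le\xi$.
\end{lemma}

\begin{proof}
We may assume $\xi>\gamma_0$. Let $\theta=a(\xi)$; it suffices to prove $a\equiv_\theta b$. Suppose instead that, say, $[a]_\theta<[b]_\theta$, so that $[aj]_\theta\le[b]_\theta$. Since $z$ is even, $[z]_{z(\xi)}<[zj]_{z(\xi)}$. Let $\gamma_l=z(\theta)=za(z(\xi))$ and $c=(za)z$. Applying (4) to the rows of $za$ and $z$ gives
\[[c]_{\gamma_l}<[za(zj)]_{\gamma_l}=[z(aj)]_{\gamma_l}\le[zb]_{\gamma_l}.\]
Let $\gamma_r=za(\xi)$. Then $c\colon\gamma_r\mapsto\gamma_l$, so $[c]_{\gamma_l}=2^l-2^r$ by Lemma~\ref{null}. Every nonzero entry in the row of $zb$ at $\gamma_l$ therefore exceeds $2^l-2^r$, and so is not divisible by $2^r$. Thus $\gamma_r$ is not a value of $zb$, contrary to $zb(\xi)=za(\xi)$.
\end{proof}

An element of $A_{F(m)}$ is represented by some $j_{(c)}$, but $c$ may be enormous, and the obvious bound for $j_{(c)}(\kappa_m)$ is $\kappa_{m+c}$. The next lemma supplies a better representative.

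\begin{lemma}\label{bound}
We have $F(n+1)\ge2^{F(n)}$ for all $n$. For every $m\ge1$ and $a\in\Pj$, there is $a'\in\Pj$ with $a'\equiv_{\kappa_m}a$ and $a'(\kappa_m)=\kappa_{2m+1}$.
\end{lemma}

\begin{proof}
Let $h=j^m$, $\mu_l=h(\gamma_l)$ and $j_l=(hw_l)j$. The embedding $hw_l$ moves nothing below $\kappa_m$, and takes $\kappa_m,\kappa_{m+1}$ to $\mu_l,\mu_{l+1}$. Hence
\[j_l\equiv_{\kappa_m}j,\qquad j_l(\mu_l)=\mu_{l+1}.\]
When $m=1$ we have $j_l\colon\kappa_0\mapsto\mu_l\mapsto\mu_{l+1}$. So $j_l$ maps the critical points below $\mu_l$ injectively into $[\mu_l,\mu_{l+1})$, and there are at least $2^l$ critical points below $\mu_l$; this is the argument of \cite[Lemma~2]{D1}. Since $\mu_{F(n)}=\kappa_{n+1}$, the first statement follows.

For general $m$, choose $c$ with $1\le c\le2^{F(m)}$ and $a\equiv_{\kappa_m}j_{(c)}$. Let $a''=j_{c-1}\cdots j_1j_0$, so that $a''\equiv_{\kappa_m}a$. For any $y$,
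\[yj_l(\mu_l)\le yj_l(y(\mu_l))=y(\mu_{l+1}).\]
Using this repeatedly, we get
\[a''(\kappa_m)=a''(\mu_0)\le\mu_c\le\mu_{F(m+1)}=\kappa_{2m+1}.\]
If the inequality is strict, Lemma~\ref{null} gives $b\colon a''(\kappa_m)\mapsto\kappa_{2m+1}$, and we take $a'=b\circ a''$.
\end{proof}

We can now store two embeddings in one, up to a common left factor.

\begin{lemma}\label{pair}
Given $n$, one can write down an expression $e$ in $j$, and expressions $\pi_0(x),\pi_1(x)$ in which $x$ occurs once, all of length $O(n+1)$, with the following properties. First, $e(\kappa_n)=\kappa_{4n+5}$. Second, for all $a_0,a_1\in\Pj$ there is $x\in\Pj$ such that $\pi_i(x)\equiv_{e(\kappa_n)}ea_i$ for $i=0,1$.
\end{lemma}

\begin{proof}
Let $m=n+1$, $h=j^m$ and $\tau=(jj)^{m-1}j$. The critical sequence of $\tau$ is $\kappa_0,\kappa_m,\kappa_{m+1},\dots$. Define
\begin{gather*}
b=hh\circ\tau,\qquad c=h(j^{2m+1})\circ\tau,\qquad e=c\circ h=ch\circ c,\\
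\pi_0(x)=c(x(hj)),\qquad\pi_1(x)=ch(x(bj)).
\end{gather*}
Then $c(\kappa_0)=\kappa_{3m+1}$ and $e(\kappa_n)=c(\kappa_{2m-1})=\kappa_{4m+1}=\kappa_{4n+5}$.

Given $a_0,a_1$, choose $y_0,y_1\in\Pj$ with $y_ij\equiv_{\kappa_m}a_i$. By Lemma~\ref{bound} we may assume $y_0(\kappa_m)=\kappa_{2m+1}$. Let
\[x=cy_1\circ hy_0.\]
Since $\crit(cy_1)\ge\kappa_{3m+1}$, we have
\[x(hj)=cy_1(h(y_0j))\equiv_{h(\kappa_n)}ha_0.\]
Multiplying on the left by $c$ gives the assertion for $\pi_0$.

Let $\gamma_l=\kappa_{2m+1}$. The embeddings $y_0\circ h$, $j^{2m+1}$ and $w_l$ all take $\gamma_0$ to $\gamma_l$, so by Lemma~\ref{null} they are congruent at $\gamma_{l+1}$. Therefore
\[hy_0\circ b=h(y_0\circ h)\circ\tau,\qquad c,\qquad hw_l\circ\tau\]
are congruent at $h(\gamma_{l+1})$. The third takes $\kappa_m$ to $h(\gamma_{l+1})$, and $\kappa_n<\kappa_m$, so $c(\kappa_n)<h(\gamma_{l+1})$ by (3). Thus $hy_0\circ b\equiv_{c(\kappa_n)}c$, and
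\[x(bj)=(cy_1\circ hy_0\circ b)j\equiv_{c(\kappa_n)}(cy_1\circ c)j=c(y_1j)\equiv_{c(\kappa_n)}ca_1.\]
Multiplying on the left by $ch$ gives the assertion for $\pi_1$.
\end{proof}

\begin{lemma}\label{and}
Given $n\ge1$ and expressions $s_1,t_1,\dots,s_r,t_r$, one can construct an expression $s$ in the same variables, in time polynomial in $n$ and their total length, with the following property. If $\crit(s_i)<\min(\crit(t_i),\kappa_{n-1})$ for all $i$, then $\crit(s)<\kappa_n$. If $\crit(s_i)\ge\crit(t_i)$ for some $i$, then $\crit(s)\ge\kappa_n$.
\end{lemma}

\begin{proof}
The function $F$ is determined by the tables, so it is the same for every nontrivial embedding. Hence, for $a\in\Pj$, the algebra generated by $a$ already has $F(n)$ critical points below $a^n(\crit(a))$. This gives $a^n(\crit(a))\ge\kappa_n$.

Put $a\triangleright b=a^nb$. Its critical point is $\crit(b)$ if $\crit(b)<\crit(a)$, and is at least $\kappa_n$ otherwise. Let $y=j^{n-1}j$, which has critical point $\kappa_{n-1}$, and define
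\[a_i=(t_i\triangleright s_i)\triangleright y,\qquad s=(a_1\circ\dots\circ a_r)\triangleright y.\]
In the first case of the lemma, every $\crit(a_i)$ is at least $\kappa_n$, so $\crit(s)=\kappa_{n-1}$. In the second case some $\crit(a_i)$ equals $\kappa_{n-1}$, so $\crit(s)\ge\kappa_n$.
\end{proof}

\begin{proposition}\label{reduction}
From a machine $M$ and a number $m\ge1$ one can construct an instance $(s,t)$ of the comparison problem, in time polynomial in $m$ and the size of $M$, as follows. If $M$ rejects, the answer to the instance is yes. If $M$ accepts with its register below $N$, and $2^{2^K}\le F(m)$ for $K=2(3N+4)^2$, the answer is no.
\end{proposition}

\begin{proof}
In $\Sigma_M$, replace each condition $a\approx b$ by
\[\crit(az)=\crit(bz),\qquad\crit((za)z)=\crit((zb)z).\]
The resulting system $\Sigma'$ consists of equalities and strict inequalities between critical points, and does not mention $j$. By Lemma~\ref{coding}, its solutions are weak solutions of $\Sigma_M$. So it has none if $M$ rejects.

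In the accepting case, take the solution from Proposition~\ref{machine}. Its values lie below $\nu_K\le\kappa_m$. By Lemma~\ref{bound} we can change $z$, keeping its critical point $\xi$, so that $z(\kappa_m)=\kappa_{2m+1}$. For each condition $a\approx b$, Lemma~\ref{agree} gives
\[za(\xi)=zb(\xi)\le z(b(\xi))<\kappa_{2m+1}.\]
Thus $\Sigma'$ has a solution \emph{below} $\kappa_{2m+1}$, meaning one in which all the compared critical points are less than $\kappa_{2m+1}$.

Next we halve the number of variables. Suppose that the current system has a solution below $\kappa_n$ in the accepting case, and take $e,\pi_0,\pi_1$ from Lemma~\ref{pair}. Group the variables in pairs, adding a dummy if necessary. Replace each pair by $\pi_0(x),\pi_1(x)$ for a new variable $x$. At the same time, replace each maximal variable-free subexpression $c$ of the current system by $ec$.

Left multiplication by $e$ is a homomorphism. So for suitable values of the new variables, each expression is congruent at $e(\kappa_n)$ to $e$ times its old value. Each compared critical point is then replaced by its image under $e$, and we have a solution below $\kappa_{4n+5}$.

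After logarithmically many rounds, one variable remains. The final index $n$ is polynomially bounded. So is the length of the system, because the number of occurrences of variables never changes and each round adds two variable-free subexpressions per occurrence. The final system is obtained from $\Sigma'$ by substituting expressions for its variables, so it still has no solution if $M$ rejects.

Replace each equality $\crit(a)=\crit(b)$ by the equivalent pair $\crit(b)<\crit(ab)$ and $\crit(a)<\crit(ba)$. In the solution for the accepting case, all left sides remain below $\kappa_n$. Now let $s$ be given by Lemma~\ref{and} with $n+1$ in place of $n$, and let $t=j^{n+1}j$, whose critical point is $\kappa_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequality $ab(\gamma)\le a(b(\gamma))$ and an induction show that an expression $t$ with $k$ occurrences of $j$ and no variable satisfies $t(\kappa_i)\le\kappa_{i+k}$ and $\crit(t)<\kappa_k$. Given an instance of length at most $\ell$, build the tables in turn to find the $n$ with $\crit(t)=\gamma_n$; here $n<F(\ell)$. Then check whether $s$ is $0$ for all $x\in A_n$. This takes $\ell^{O(1)}2^{O(F(\ell))}$ steps, which for large $\ell$ is at most $F(\ell+2)$ by Lemma~\ref{bound}.

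For the lower bound, code Turing machines by words so that each machine has codes of all sufficiently large lengths. Let $D$ be the set of words $w$ such that the Turing machine coded by $w$ does not accept $w$ within $F(|w|)$ steps. By computing $F(|w|)$ from the tables, a fixed Turing machine decides $D$ in at most $F(|w|+c_0)$ steps, for some constant $c_0$.

Let $M_w$ be the register machine that simulates this decision on $w$. By Lemma~\ref{bound}, any fixed number of exponentials is absorbed by adding a constant to the argument of $F$. So Proposition~\ref{reduction} applies to $M_w$ with $m=|w|+c_1$, for a suitable constant $c_1$. It reduces $D$ in polynomial time to the complement of the comparison problem. Choose $c$ so that words of large length $k$ yield instances of length at most $k^c$.

Suppose an algorithm solves all instances of length at most $\ell$ within $g(\ell)$ steps, where $g$ is nondecreasing. Then some Turing machine $T$ decides $D$ within $(k+g(k^c))^{c_2}$ steps on words of large length $k$. On a code $w$ of itself, $T$ cannot reject, since then $w\in D$. So it accepts, and hence runs for more than $F(|w|)$ steps. Therefore
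\[(k+g(k^c))^{c_2}>F(k)\ge2^{F(k-1)}\]
for all large $k$. This implies $g(k^c)\ge F(k-1)$ for all large $k$, and the theorem follows with $\varepsilon=1/(2c)$.
\end{proof}

\section{Conclusion}

Dougherty \cite[\S6]{D1} hoped for a complete explicit description of the critical points and of the embeddings relating them. Theorem~\ref{undec} limits what any description of the tables can do: it cannot provide an algorithm for deciding which finite patterns occur. In particular, no computable function bounds the first table in which a pattern appears.

The variable-free comparison problem remains open. In our reduction the value of $x$ records an entire computation, and the expression we construct for it is longer than that computation. A negative answer to Dougherty's question along these lines would need a short expression that does the same work. A positive answer would have to use some property of short expressions that fails for arbitrary members of $\Pj$, since Theorem~\ref{main} rules out any primitive recursive method that can handle even one unspecified embedding.

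\end{document}
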